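\documentclass{amsart}

\usepackage{amsmath, amssymb, amscd}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Order}{\mathcal{O}}
\newcommand{\Ny}{\mathcal{N}}
\newcommand{\Rg}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\closure}[1]{\overline{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
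\DeclareMathOperator{\Br}{Br}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\title[Fine Selmer groups of motives over function fields]
{Cofiniteness and non-cofiniteness of fine Selmer groups of motives over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Conjecture A of Coates--Sujatha over function fields of characteristic $p$ for the $p$-primary cohomology of an arbitrary smooth projective variety, in any degree and with any Tate twist. We prove it for all ordinary varieties, and for every variety after a sufficiently high Frobenius twist. We also prove that it is false in general: for every $p$, it fails for an abelian threefold isogenous to a constant one. The positive results extend to ramified $p$-adic Lie extensions.
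\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{intro}

Conjecture A of Coates--Sujatha \cite{CS05} predicts that the fine Selmer group of an elliptic curve over the cyclotomic $\Z_p$-extension of a number field is of cofinite type, that is, has finite $p$-torsion. The same is expected for the cohomology of every variety. In that generality the conjecture is equivalent to Iwasawa's $\mu = 0$ conjecture for all number fields (see \cite[Theorem 3.4]{CS05} and \cite{SW18}).

Over a function field of characteristic $p$, the analogue is known for all $\ell$-adic sheaves with $\ell \ne p$ (see Ray \cite{Ray26}). At $p$ itself, Ghosh--Ray--Suzuki \cite{GRS24} proved it for abelian varieties and $p$-divisible groups, after work of Ghosh--Jha--Shekhar \cite{GJS22} on ordinary elliptic curves. This is the case of $H^1$. In this paper, we treat all varieties, all degrees and all Tate twists at $p$. The conjecture turns out to be false as it stands, but always true after a Frobenius twist. We prove nothing here about number fields.

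Let $K$ be the function field of a proper smooth geometrically connected curve $X$ over a finite field $k$ of characteristic $p$. Write $k_\infty$ for the $\Z_p$-extension of $k$, and set $K_\infty = K k_\infty$, $X_\infty = X \times_k k_\infty$ and $\Lambda = \Z_p[[\Gal(K_\infty/K)]]$. Let $g \colon \Spec K_\infty \to X_\infty$ be the generic point. We use \'etale cohomology with coefficients in
\[
 \Z/p^n(r) = W_n\Omega^r_{\log}[-r], \qquad \Q_p/\Z_p(r) = \varinjlim_n \Z/p^n(r),
\]
formed with absolute differentials. For $r = 1$, this is flat cohomology with coefficients in $\mu_{p^n}$ and $\mu_{p^\infty}$.

Let $Y$ be a smooth projective variety over $K$ and let $j, r \ge 0$. For a separable algebraic extension $L/K_\infty$, define the \emph{fine Selmer group} $R^{j,r}(Y/L)$ of the motive $h^j(Y)(r)$ to be the kernel of
\[
 H^{j+1}(Y_L, \Q_p/\Z_p(r)) \to \prod_w H^{j+1}(Y_{L_w}, \Q_p/\Z_p(r)),
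\]
where $w$ runs over all places of $L$ and $L_w$ is the henselization at $w$. For odd $p$, the same formula over the cyclotomic extension of a number field gives the usual fine Selmer group of $H^j(\closure{Y}, \Q_p/\Z_p(r))$.

The group $H^j(Y_{\closure{K}}, \Q_p/\Z_p(r))$ is an extension of a group of cofinite type by the points of a connected unipotent group (Proposition \ref{geom}). Let $M^{j,r}(Y)^\natural$ be the image of $H^j(Y_{K^\sep}, \Q_p/\Z_p(r))$ in the quotient of cofinite type. If $Y$ is the dual of an abelian variety $A$, then $M^{1,1}(Y)^\natural = A(K^\sep)[p^\infty]$, and $R^{1,1}(Y/K_\infty)$ is the group $R^S(A/K_\infty)$ of \cite{GRS24} for large $S$.

Let $Y^{(p^m)}$ be the base change of $Y$ by the $p^m$-th power map of $K$. Recall that $Y$ is \emph{ordinary} if $H^q(Y, d\Omega^a_{Y/K}) = 0$ for all $q$ and $a$ \cite[Section 7]{BK86}. Our main result is the following:

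\begin{theorem} \label{main}
There exists an integer $m_0 \ge 0$ such that, for any $m \ge m_0$ and any $j, r \ge 0$, the variety $Y' = Y^{(p^m)}$ has the following properties.
\begin{enumerate}
 \item There is a canonical isomorphism
 \[
  R^{j,r}(Y'/K_\infty) \cong H^1(X_\infty, g_* M^{j,r}(Y')^\natural).
 \]
 \item $R^{j,r}(Y'/K_\infty)$ is of cofinite type.
\end{enumerate}
If $Y$ is ordinary, then one can take $m_0 = 0$.
\end{theorem}

The Frobenius twist cannot be omitted. Take $k = \F_{p^2}$ and $K = k(t)$. Let $E$ be a supersingular elliptic curve over $k$ whose Frobenius endomorphism is $p$; such a curve exists for every $p$ by \cite[Theorem 4.1]{Wat69}. Let $A$ be the quotient of $E_K^2$ by the image of $(1,t) \colon \alpha_p \to \alpha_p^2 \subset E_K^2$. This is the generic member of the family of Moret-Bailly \cite{MB81}.

\begin{theorem} \label{counter}
Let $Y = A \times_K E_K$. Then the Pontryagin dual $R^{2,1}(Y/K_\infty)^\vee$ has a direct summand isomorphic to $(\Lambda/p\Lambda)^{2p-2}$. In particular, $R^{2,1}(Y/K_\infty)$ is not of cofinite type.
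\end{theorem}

This $Y$ is isogenous to $E_K^3$. The latter is isomorphic to its twists $(E_K^3)^{(p^{2m})}$, so its fine Selmer groups are of cofinite type by Theorem \ref{main}. Thus Conjecture A for motives is not invariant under isogeny over function fields; compare \cite{SW18}. The failure differs from that in \cite[Example 6.1]{GRS24}, which disappears when $S$ is enlarged. Here local triviality is already imposed at every place.

Theorem \ref{main} has the following consequences. The second is an analogue of \cite[Corollary 1.3]{GRS24}.

\begin{corollary} \label{cor}
Let $Y$ be any smooth projective variety over $K$ and let $m \ge m_0$.
\begin{enumerate}
 \item \label{cor1} $p^{rm} R^{j,r}(Y/K_\infty)$ is of cofinite type.
 \item \label{cor2} Let $\Order_{K^\sep}$ be a Cohen ring of $K^\sep$ with a Frobenius lift. Assume that $H^j_\cris(Y_{K^\sep}/\Order_{K^\sep})[1/p]$ has no non-zero horizontal element $x$ with $\varphi x = p^r x$. Then $M^{j,r}(Y^{(p^m)})^\natural$ and $R^{j,r}(Y^{(p^m)}/K_\infty)$ are finite.
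\end{enumerate}
\end{corollary}

Theorem \ref{lie} gives a version over $p$-adic Lie extensions. It includes pseudo-nullity, as in \cite[Conjecture B]{CS05}, under the assumption of \eqref{cor2}.

The difficulty in higher degree is that the Galois module $H^j(Y_{K^\sep}, \Q_p/\Z_p(r))$ is far from being of cofinite type. It can involve the points of a wound unipotent group, and this is the source of Theorem \ref{counter}. For Theorem \ref{main}, we show that after a twist the kernel of its map to $M^{j,r}(Y)^\natural$ has no higher Galois cohomology. We first treat constant varieties over an abstract field with a one-element $p$-basis (Section \ref{constant}). We then pass to Frobenius twists by an ultraproduct, in which an infinitely high twist becomes constant (Section \ref{twists}). This step gives no bound for $m_0$. Finally, the slope filtration shows that one twist works for all $p^n$ at once (Section \ref{divisible}).

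We add some comments on earlier work. For $r = 1$, flat cohomology over a field is representable by Bragg--Olsson \cite{BO21}, and the role of the twist is then suggested by the fact that a smooth connected unipotent group splits over a purely inseparable extension. Our proof uses no representability over imperfect fields and works for all $r$. The unipotent groups attached to families of supersingular K3 surfaces go back to Artin \cite{Art74} and are studied by Bragg--Lieblich \cite{BL18}. That such groups need not be split is not new; see also the examples of Lazda--Skorobogatov \cite{LS26}. Torsors under wound groups are computed, by methods like those of Section \ref{example}, by Oesterl\'e \cite{Oes84} and Dolgachev \cite{Dol21}. The device of replacing $\varphi$ by its left inverse $\psi$ is borrowed from the Galois cohomology of $(\varphi,\Gamma)$-modules \cite{Her98}.

Throughout, all fields have characteristic $p$, and all Galois modules are discrete and $p$-primary torsion. We identify absolute Galois groups and \'etale sites along purely inseparable extensions.

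\section{Some facts about logarithmic de Rham--Witt cohomology}
\label{facts}

This section fixes notation and collects the general facts that we need.

The absolute Galois group $G_L$ of a field $L$ has $p$-cohomological dimension at most $1$. Call a $G_L$-module $T$ \emph{acyclic} if $H^1(L',T) = 0$ for all finite separable $L'/L$. The vanishing then holds for all separable algebraic $L'/L$. Acyclic modules are closed under quotients, extensions, direct sums and filtered direct limits.

Call $L$ \emph{admissible} if $[L:L^p] = p$ and $1 - C$ is surjective on $\Omega^1_{L'}$ for every finite separable $L'/L$, where $C$ is the Cartier operator. The cokernel of $1-C$ is $\Br(L')[p]$. Hence $K_\infty$ is admissible, by Tsen's theorem and because $\Gal(\closure{k}/k_\infty)$ has order prime to $p$.

Let $Y$ be a smooth projective variety over a field $F$. Fix $r \ge 0$. For a field extension $L/F$, write
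\[
 H^i_n(L) = H^i(Y_L, \Z/p^n(r)), \qquad H^i_\infty(L) = H^i(Y_L, \Q_p/\Z_p(r)).
\]
The scheme $Y_L$ is a filtered limit of smooth $\F_p$-schemes. So we have the exact sequences
\begin{gather}
 0 \to W_a\Omega^r_{\log} \to W_{a+b}\Omega^r_{\log} \to W_b\Omega^r_{\log} \to 0, \label{dev} \\
 0 \to \Omega^r_{\log} \to Z\Omega^r \xrightarrow{1-C} \Omega^r \to 0 \label{cart}
\end{gather}
on $Y_L$ (\cite[Section 1.4]{CSS83}). Here $Z\Omega^r$ denotes the closed forms, and $B\Omega^r$ will denote the exact forms. For $n \le \infty$, the Hochschild--Serre spectral sequence gives an exact sequence
\begin{equation} \label{hs}
 0 \to H^1(L, H^j_n(L^\sep)) \to H^{j+1}_n(L) \to H^{j+1}_n(L^\sep).
\end{equation}

\begin{proposition} \label{sepinj}
If $L$ is separably closed and $L'/L$ is a separable field extension, then $H^i_n(L) \to H^i_n(L')$ is injective.
\end{proposition}

\begin{proof}
The field $L'$ is a filtered union of smooth $L$-algebras, and each of them has an $L$-point.
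\end{proof}

Cohomology with finite coefficients commutes with ultraproducts:

\begin{proposition} \label{ultra}
Let $(L_\nu)$ be a family of extensions of $F$ with $[L_\nu : L_\nu^p] \le p$. Let $L^* = \prod_{\mathcal{U}} L_\nu$ be its ultraproduct along an ultrafilter $\mathcal{U}$. For $n < \infty$, there is an isomorphism $H^i_n(L^*) \cong \prod_{\mathcal{U}} H^i_n(L_\nu)$, natural in the family.
\end{proposition}

\begin{proof}
For $J \in \mathcal{U}$, set $L_J = \prod_{\nu \in J} L_\nu$, so that $L^* = \varinjlim L_J$. Let $\mathcal{F}$ be one of the sheaves $W_n\Omega^a_{\log}$, $\Omega^a$, $Z\Omega^a$, $B\Omega^a$. These are defined on any $\F_p$-scheme, and their cohomology commutes with the above limit. So the projections define a map
\[
 H^i(Y_{L^*}, \mathcal{F}) \to \prod\nolimits_{\mathcal{U}} H^i(Y_{L_\nu}, \mathcal{F}).
\]
The local rings of $L_J$ are ultraproducts of the $L_\nu$, hence fields $L$ with $[L:L^p] \le p$. Therefore the sequences used below are exact on $Y_{L_J}$, and we may apply the five lemma to them.

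For such a field $L$, we have an exact sequence
\[
 0 \to \Omega^1_L \otimes_F \Omega^{a-1}_{Y/F} \to \Omega^a_{Y_L} \to L \otimes_F \Omega^a_{Y/F} \to 0.
\]
Since $H^i(Y, \Omega^a_{Y/F})$ is finite-dimensional and $\Omega^1_{L^*} = \prod_{\mathcal{U}} \Omega^1_{L_\nu}$, the map is bijective for $\mathcal{F} = \Omega^a$. Starting from $B\Omega^0 = 0$, the sequences
\[
 0 \to B\Omega^a \to Z\Omega^a \xrightarrow{C} \Omega^a \to 0, \qquad
 0 \to Z\Omega^a \to \Omega^a \to B\Omega^{a+1} \to 0
\]
give the same for $Z\Omega^a$ and $B\Omega^a$. Now use \eqref{cart} and \eqref{dev}.
\end{proof}

Next we describe the cohomology over $\closure{F}$. Set $\closure{M}_n = H^j_n(\closure{F})$. We use the following results of Milne and Illusie--Raynaud (\cite[Sections 1 and 3]{Mil86}, \cite[IV.3]{IR83}). For $n < \infty$, the Galois module $\closure{M}_n$ is the group of $\closure{F}$-points of the perfection of a unipotent algebraic group over $F^\perf$, and the maps induced by \eqref{dev} are morphisms. Each $H^i(Y_{\closure{F}}, \Z_p(r))$ is an extension of a finitely generated $\Z_p$-module by a group of finite exponent. Let $\closure{M}_n^0$ be the identity component of $\closure{M}_n$, and let $\closure{M}_\infty^0 \subset \closure{M}_\infty$ be the union of the images of the $\closure{M}_n^0$.

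\begin{proposition} \label{geom}
For all large enough $e$, the following hold.
\begin{enumerate}
 \item \label{geom1} The kernel of $\closure{M}_n \to \closure{M}_\infty$ dies in $\closure{M}_{n+e}$.
 \item \label{geom2} $\closure{M}_\infty^0$ is the image of $\closure{M}_e^0$. In particular, it is killed by $p^e$.
 \item \label{geom3} The image of $H^j(Y_{\closure{F}}, \Q_p(r))$ in $\closure{M}_\infty/\closure{M}_\infty^0$ has finite index. In particular, $\closure{M}_\infty/\closure{M}_\infty^0$ is of cofinite type.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p^e$ kill the torsion of all $H^i(Y_{\closure{F}}, \Z_p(r))$. Then $p^e H^i_\infty(\closure{F})$ is the image of $H^i(Y_{\closure{F}}, \Q_p(r))$, so it is divisible and of cofinite type. The kernel in \eqref{geom1} is $H^{j-1}_\infty(\closure{F})/p^n$. Its map to $H^{j-1}_\infty(\closure{F})/p^{n+e}$ is multiplication by $p^e$, hence zero.

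By \eqref{geom1}, the group $\closure{M}_\infty[p^n]$ is the quotient of $\closure{M}_n$ by a closed subgroup. For $n \ge e$, the image $\closure{M}_\infty[p^e]$ of $\closure{M}_e$ has finite index in it. This gives \eqref{geom2}. Statement \eqref{geom3} follows from $\closure{M}_\infty = p^e\closure{M}_\infty + \closure{M}_\infty[p^e]$.
\end{proof}

We also need the Nygaard filtration $\Ny^a W\Omega^\bullet$ of the de Rham--Witt complex. It is multiplicative, and $\Ny^a W\Omega^\bullet$ contains $p^a W\Omega^\bullet$ and $W\Omega^{\ge a}$. It carries the divided Frobenius $\varphi_a = p^{-a}\varphi \colon \Ny^a W\Omega^\bullet \to W\Omega^\bullet$. Write $\iota$ for the maps induced by the inclusions. We use two facts:
\begin{itemize}
 \item[(N1)] $\varphi_a$ induces a quasi-isomorphism $\Ny^a W\Omega^\bullet/\Ny^{a+1} W\Omega^\bullet \to \tau^{\le a}\Omega^\bullet$;
 \item[(N2)] $\Z/p^n(r)$ is the mapping fiber of $\varphi_r - \iota \colon \Ny^r W\Omega^\bullet/p^n \to W\Omega^\bullet/p^n$.
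\end{itemize}
For smooth algebras over a perfect field, see \cite[Lemma 8.2, Proposition 8.4]{BMS19}. For their filtered direct limits, see \cite[Section 2]{KM21}. We set $\Ny^{-1} W\Omega^\bullet = W\Omega^\bullet$ and $\varphi_{-1} = p\varphi$.

Finally, let $L$ be a field with $[L:L^p] = p$. Let $\Order_L$ be a Cohen ring of $L$ and $t \in \Order_L$ a lift of a $p$-basis. Let $\varphi$ be the Frobenius lift with $\varphi(t) = t^p$, and set $\partial = t\,d/dt$. We have $\Order_L = \bigoplus_{0 \le a < p} t^a \varphi(\Order_L)$. Define $\psi(\sum t^a \varphi(x_a)) = x_0$. Modulo $p$, this is the Cartier operator on $L\,dt/t$. From $\partial(t^a\varphi(x)) = t^a\varphi(ax + p\partial x)$, we get
\begin{equation} \label{ops}
 \psi\varphi = 1, \qquad \partial\varphi = p\varphi\partial, \qquad \psi\partial = p\partial\psi, \qquad
 \partial \colon \Order_L^{\psi=0} \xrightarrow{\sim} \Order_L^{\psi=0}.
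\end{equation}
These operators extend $G_L$-equivariantly to the completed maximal unramified extension $\Order_{L^\sep}$.

\section{Cohomology of constant varieties}
\label{constant}

In this section, $F$ is algebraically closed and $n < \infty$. Let $L \supset F$ be an admissible field. Let $\tilde{L} \supset L$ be a perfect field in which $L$ is separably closed, so that $G_{\tilde{L}} \to G_L$ is surjective. We will show that a class over $L$ is determined by its restrictions to $L^\sep$ and $\tilde{L}$.

Set $W = W_n(F)$, $\Order = \Order_{L^\sep}/p^n$ and $\tilde{\Order} = W_n(\tilde{L}^\sep)$. Let $\sigma$ be the Frobenius of $W$. The Frobenius lift gives a map $\Order_{L^\sep} \to W(L^\sep)$ with $t \mapsto [t]$, and hence a map $\Order \to \tilde{\Order}$ commuting with $\varphi$ and $G_{\tilde{L}}$. Fix a finite affine open covering of $Y$. Let $\Ny^a$ be the reduction modulo $p^n$ of the total \v{C}ech complex of $\Ny^a W\Omega_Y^\bullet$. It is a complex of free $W$-modules, since $W\Omega_Y^\bullet$ is $p$-torsion free.

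\begin{proposition} \label{square}
The complex $R\Gamma(Y_{L^\sep}, \Z/p^n(r))$ is $G_L$-equivariantly quasi-isomorphic to the total complex of
\begin{equation} \label{sq}
 \begin{CD}
  \Ny^r \otimes_W \Order @>{\iota \otimes \partial}>> \Ny^{r-1} \otimes_W \Order \\
  @V{\varphi_r \otimes \varphi - \iota \otimes 1}VV @VV{\varphi_{r-1} \otimes \varphi - \iota \otimes 1}V \\
  \Ny^0 \otimes_W \Order @>>{1 \otimes \partial}> \Ny^0 \otimes_W \Order,
 \end{CD}
\end{equation}
with the upper left term unshifted. Compatibly, $R\Gamma(Y_{\tilde{L}^\sep}, \Z/p^n(r))$ is computed by the left column with $\Order$ replaced by $\tilde{\Order}$.
\end{proposition}

\begin{proof}
Let $\Spec B$ be an affine open of $Y$ and set $B' = B \otimes_F L^\sep$. Let $\mathcal{D}^a$ be the total complex of
\[
 \Ny^a W\Omega_B^\bullet \otimes_{W(F)} \Order_{L^\sep} \xrightarrow{\iota \otimes d}
 \Ny^{a-1} W\Omega_B^\bullet \otimes_{W(F)} \Order_{L^\sep}\,dt/t.
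\]
Multiplication gives maps $\mathcal{D}^a \to \Ny^a W\Omega_{B'}^\bullet$. They are compatible with $\iota$ and with the divided Frobenius, which acts on the two terms of $\mathcal{D}^a$ by $\varphi_a \otimes \varphi$ and $\varphi_{a-1} \otimes \varphi$. We claim that these maps are quasi-isomorphisms modulo $p$.

For $a = 0$, this is the equality $\Omega_{B'}^\bullet = \Omega_B^\bullet \otimes_F \Omega_{L^\sep}^\bullet$. On $\mathcal{D}^a/\mathcal{D}^{a+1}$, the map $\iota \otimes d$ vanishes. By (N1) for $B$ and the Cartier isomorphism for $L^\sep$, the divided Frobenius identifies this quotient with
\[
 \bigl(\tau^{\le a}\Omega_B^\bullet \otimes_F H^0(\Omega_{L^\sep}^\bullet)\bigr) \oplus
 \bigl(\tau^{\le a-1}\Omega_B^\bullet \otimes_F H^1(\Omega_{L^\sep}^\bullet)\bigr)[-1]
 \simeq \tau^{\le a}\Omega_{B'}^\bullet.
\]
So (N1) for $B'$ proves the claim by induction. Now take \v{C}ech complexes and apply (N2). The same argument applies to $\tilde{L}^\sep$, where the second term of $\mathcal{D}^a$ is absent.
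\end{proof}

Let $\Rg = W[\varphi]$ and $\Rg' = W[\psi]$ be the skew polynomial rings with $\varphi c = \sigma(c)\varphi$ and $\psi c = \sigma^{-1}(c)\psi$. The rings $\Rg/p$ and $\Rg'/p$ are left and right principal ideal domains. Set
\[
 \Order^f = \bigoplus_{a \ge 0} \varphi^a(\Order^{\psi=0}) = \Rg \otimes_W \Order^{\psi=0} \subset \Order.
\]
It is stable under $\varphi$, $\psi$ and $\partial$, and we have $\Order = \Order^f + \varphi^n(\Order)$.

\begin{proposition} \label{modules} \mbox{}
\begin{enumerate}
 \item \label{mod1} $\Order/W$ and $\tilde{\Order}/W$ are flat left $\Rg$-modules.
 \item \label{mod2} $\Order^f$ is an injective left $\Rg'$-module. So is $\Order^{G_{L'}}$ for any finite separable $L'/L$.
 \item \label{mod3} If $P'$ is a complex of free right $\Rg'$-modules, then each $H^i(P' \otimes_{\Rg'} \Order)$ is an acyclic $G_L$-module.
\end{enumerate}
\end{proposition}

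\begin{proof}
The modules in \eqref{mod1} and \eqref{mod2} are free over $\Z/p^n$. By change of rings and d\'evissage, it is enough to check that their reductions modulo $p$ are torsion-free over $F[\varphi]$ in \eqref{mod1} and divisible over $F[\psi]$ in \eqref{mod2}. The first holds since $F$ is algebraically closed.

On $\Order^f/p$, the operator $\psi$ is surjective and locally nilpotent, so every non-zero element of $F[\psi]$ acts surjectively. Next, $\Order^{G_{L'}}/p = L'$. Since $F$ is algebraically closed, a non-zero element of $F[\psi]$ is a product of linear factors and a scalar. Up to multiplication by scalars on both sides, a linear factor is $\psi$ or $\psi - 1$. Both are surjective on $L'$, the latter because $L$ is admissible.

The cocycles of $P' \otimes_{\Rg'} \Order$ in a given degree form a filtered union of modules $\Hom_{\Rg'}(T, \Order)$ with $T$ finitely generated. The continuous cochain complex of $G_{L'}$ with values in $\Order$ is a resolution of $\Order^{G_{L'}}$. Hence $H^1(L', \Hom_{\Rg'}(T, \Order))$ embeds in $\Ext^1_{\Rg'}(T, \Order^{G_{L'}}) = 0$. This proves \eqref{mod3}.
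\end{proof}

We now use the flatness on the left column of \eqref{sq} and the injectivity on the right column:

\begin{proposition} \label{const}
The map $H^{j+1}_n(L) \to H^{j+1}_n(L^\sep) \oplus H^{j+1}_n(\tilde{L})$ is injective.
\end{proposition}

\begin{proof}
Set $M = H^j_n(L^\sep)$ and $\tilde{M} = H^j_n(\tilde{L}^\sep)$. By \eqref{hs}, we have to show that $H^1(L, M) \to H^1(\tilde{L}, \tilde{M})$ is injective.

The left column of \eqref{sq} is $P \otimes_{\Rg} \Order$, where $P$ is the complex of free right $\Rg$-modules obtained by replacing $\Order$ with $\Rg$. Let $Z \subset P^j$ be the module of cocycles. For a left $\Rg$-module $Q$, the cokernel of $Z \otimes_W Q \to H^j(P \otimes_{\Rg} Q)$ is
\[
 \Pi(Q) = \Tor_1^{\Rg}(P^{j+1}/dP^j, Q).
\]
By Proposition \ref{modules} \eqref{mod1}, we have $\Pi(W) = \Pi(\Order) = \Pi(\tilde{\Order})$. Call this group $\Pi$. The Galois actions on it are trivial, and the map $M \to \Pi$ factors through $\tilde{M}$. Let $M'$ be the kernel of $M \to \Pi$. The map
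\[
 H^1(L, M/M') = \Hom(G_L, M/M') \to \Hom(G_{\tilde{L}}, \Pi)
\]
is injective. So a class of $H^1(L,M)$ dying in $H^1(\tilde{L}, \tilde{M})$ comes from $H^1(L, M')$. It is therefore enough to find an acyclic submodule of $M$ containing $M'$.

Let $\Ny^0_\sigma$ be $\Ny^0$ with $W$ acting through $\sigma$. Compose the vertical maps of \eqref{sq} with $1 \otimes \psi \colon \Ny^0 \otimes_W \Order \to \Ny^0_\sigma \otimes_W \Order$. By \eqref{ops}, this gives a square
\begin{equation} \label{sqpsi}
 \begin{CD}
  \Ny^r \otimes_W \Order @>{\iota \otimes \partial}>> \Ny^{r-1} \otimes_W \Order \\
  @V{\varphi_r \otimes 1 - \iota \otimes \psi}VV @VV{\varphi_{r-1} \otimes 1 - \iota \otimes \psi}V \\
  \Ny^0_\sigma \otimes_W \Order @>>{1 \otimes p\partial}> \Ny^0_\sigma \otimes_W \Order.
 \end{CD}
\end{equation}
The map from \eqref{sq} to \eqref{sqpsi} is surjective. Its kernel has exact total complex, because $\partial$ is bijective on $\Order^{\psi=0}$. So \eqref{sqpsi} also computes $M$. Its right column has the form $P' \otimes_{\Rg'} \Order$ for a complex $P'$ of free right $\Rg'$-modules. Writing $\mathcal{A}$ for its left column, we get an exact sequence
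\begin{equation} \label{cols}
 H^{j-1}(P' \otimes_{\Rg'} \Order) \to M \to H^j(\mathcal{A}) \to H^j(P' \otimes_{\Rg'} \Order).
\end{equation}
Consider the composite
\[
 \delta \colon Z \otimes_W \Order \to H^j(P \otimes_{\Rg} \Order) \to H^j(\mathcal{A}) \to H^j(P' \otimes_{\Rg'} \Order).
\]
Let $M'' \subset M$ be the inverse image of the image of $\Ker\delta$ in $H^j(\mathcal{A})$. It contains $M'$ by the definition of $\Pi$. By \eqref{cols}, it is an extension of a quotient of $\Ker\delta$ by a quotient of $H^{j-1}(P' \otimes_{\Rg'} \Order)$. By Proposition \ref{modules} \eqref{mod3}, it remains to show that $\Ker\delta$ is acyclic.

Since $\partial\varphi^n = 0$ on $\Order$, the map $\delta$ kills $Z \otimes_W \varphi^n(\Order)$. On $\Order^f = \Rg \otimes_W \Order^{\psi=0}$, the operators $\varphi$, $\psi$, $\partial$ take the form $\varphi \otimes 1$, $\psi_{\Rg} \otimes 1$, $\partial_{\Rg} \otimes \partial$. Here $\psi_{\Rg}$ and $\partial_{\Rg}$ are the right $W$-linear endomorphisms of $\Rg$ with
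\[
 \psi_{\Rg}(1) = 0, \qquad \psi_{\Rg}(\varphi^{a+1}) = \varphi^a, \qquad \partial_{\Rg}(\varphi^a) = p^a\varphi^a.
\]
The construction of $\delta$ with $\Rg$ in place of $\Order$ gives a right $W$-linear map $\delta_{\Rg} \colon Z \otimes_W \Rg \to H^j(P' \otimes_{\Rg'} \Rg)$. As $\Order^{\psi=0}$ is free over $W$, the restriction of $\delta$ to $Z \otimes_W \Order^f$ is $\delta_{\Rg} \otimes \partial$ followed by
\[
 H^j(P' \otimes_{\Rg'} \Rg) \otimes_W \Order^{\psi=0} = H^j(P' \otimes_{\Rg'} \Order^f) \to H^j(P' \otimes_{\Rg'} \Order).
\]
The last map is injective, since $\Order^f$ is a direct summand of the $\Rg'$-module $\Order$ by Proposition \ref{modules} \eqref{mod2}. Also $\partial$ is bijective on $\Order^{\psi=0}$. Hence $\Ker\delta$ is the sum of the images of
\[
 Z \otimes_W \varphi^n(\Order) \quad \text{and} \quad \Ker(\delta_{\Rg}) \otimes_W \Order^{\psi=0}.
\]
Each of these Galois modules is an iterated extension of direct sums of copies of $L^\sep$, so it is acyclic.
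\end{proof}

\section{Cohomology of Frobenius twists and ordinary varieties}
\label{twists}

Let $Y$ again be a smooth projective variety over any field $F$. Proposition \ref{const} spreads out from $\closure{F}$ to a finite extension of $F$:

\begin{proposition} \label{spread}
Let $n < \infty$. There exists a finite subextension $F'$ of $\closure{F}/F$ such that, for every admissible field $L \supset F'$, the map
\[
 H^{j+1}_n(L) \to H^{j+1}_n(L^\sep) \oplus H^{j+1}_n(L^\perf)
\]
is injective.
\end{proposition}

\begin{proof}
Suppose not. For each finite subextension $F_\nu$ of $\closure{F}/F$, choose an admissible $L_\nu \supset F_\nu$ and a non-zero element $x_\nu$ of the kernel. Choose an ultrafilter $\mathcal{U}$ containing all the sets $\{\nu : F_\nu \supset F_{\nu_0}\}$. Then $L^* = \prod_{\mathcal{U}} L_\nu$ contains $\closure{F}$. Its finite separable extensions are ultraproducts of finite separable extensions of the $L_\nu$, so it is admissible.

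By Proposition \ref{ultra}, the $x_\nu$ define a non-zero class $x \in H^{j+1}_n(L^*)$ that dies over $\prod_{\mathcal{U}} L_\nu^\sep$ and over $\tilde{L} = \prod_{\mathcal{U}} L_\nu^\perf$. The first field is separably closed and has the same $p$-basis as $L^*$, so it is separable over $(L^*)^\sep$. Hence $x$ dies over $(L^*)^\sep$ by Proposition \ref{sepinj}. The field $\tilde{L}$ is perfect, and $L^*$ is separably closed in it. This contradicts Proposition \ref{const} for $Y_{\closure{F}}$.
\end{proof}

From now until the end of Section \ref{divisible}, assume that $F$ is admissible. Set $F_m = F^{1/p^m} \subset \closure{F}$, which is also admissible. For $n \le \infty$, consider the $G_F$-modules
\[
 N_n(m) \subset M_n^0(m) \subset M_n(m) := H^j_n(F_m^\sep),
\]
where $N_n(m)$ is the kernel of the map to $\closure{M}_n$ and $M_n^0(m)$ is the inverse image of $\closure{M}_n^0$. The $p^m$-th power map identifies $M_n(m)$ with the cohomology of $Y^{(p^m)}$ over $F^\sep$.

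\begin{proposition} \label{finite}
For each $n < \infty$, the module $M_n^0(m)$ is acyclic for all large enough $m$.
\end{proposition}

\begin{proof}
Take $m$ with $F' \subset F_m^\sep$, where $F'$ is as in Proposition \ref{spread}. Drop $m$ from the notation. Let $L_0/F_m$ be finite separable. Choose a finite separable $L/L_0$ that contains $F'$ and such that $G_L$ fixes a set of representatives of the finite group $M_n/M_n^0$. Then $H^1(L, M_n^0)$ injects into $H^1(L, M_n)$, and hence into $H^{j+1}_n(L)$.

Its elements die over $L^\sep$. They also die over $L^\perf$, because a connected unipotent group over a perfect field is split and so $H^1(L^\perf, \closure{M}_n^0) = 0$. Therefore $H^1(L, M_n^0) = 0$. The corestriction to $H^1(L_0, M_n^0)$ is surjective since the cohomological dimension is at most $1$.
\end{proof}

For ordinary varieties, we can descend from large $m$ to $m = 0$:

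\begin{proposition} \label{ordinary}
If $Y$ is ordinary, then $M_n^0(m)$ is acyclic for all $n < \infty$ and all $m \ge 0$.
\end{proposition}

\begin{proof}
Let $L$ be $F_m^\sep$ or $\closure{F}$, and write $\Omega^a_\rel$ for $\Omega^a_{Y_L/L}$. By ordinarity, the inverse Cartier operator induces a $p$-linear endomorphism $\Phi$ of $H^q(\Omega^a_\rel) = H^q(Z\Omega^a_\rel)$ with bijective linearization. Hence this space is $L \otimes_{\F_p} V^{a,q}$, where the finite group $V^{a,q}$ of $\Phi$-fixed elements does not depend on $L$.

The map $1 - C$ in \eqref{cart} restricts to a surjection of sheaves
\[
 \Omega^1_L \otimes_L Z\Omega^{r-1}_\rel \to \Omega^1_L \otimes_L \Omega^{r-1}_\rel.
\]
Let $\mathcal{J} \subset \Omega^r_{\log}$ be its kernel. On $H^q$, this surjection is the endomorphism $(1-C) \otimes 1$ of $\Omega^1_L \otimes V^{r-1,q}$. Therefore
\begin{equation} \label{J}
 H^q(\mathcal{J}) = \Omega^1_{L,\log} \otimes V^{r-1,q} = (L^\times/L^{\times p}) \otimes V^{r-1,q}.
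\end{equation}
The sheaf $\Omega^r_{\log}/\mathcal{J}$ is the kernel of the surjection $1 - C \colon \closure{Z} \to \Omega^r_\rel$, where $\closure{Z}$ is the image of $Z\Omega^r$ in $\Omega^r_\rel$. The surjection $C \colon \closure{Z} \to \Omega^r_\rel$ has kernel $B\Omega^r_\rel$, so it is bijective on cohomology. Under this identification, $1-C$ becomes $\Phi - 1$. Hence $H^q(\Omega^r_{\log}/\mathcal{J}) = V^{r,q}$. For $L = \closure{F}$, we have $\mathcal{J} = 0$. Thus all $\closure{M}_n$ with $n < \infty$ are finite, and $M_n^0(m) = N_n(m)$.

Let $\mathcal{G}_n(m)$ be the two-term complex given by the restriction map from $W_n\Omega^r_{\log}$ on $Y_{F_m^\sep}$ to $W_n\Omega^r_{\log}$ on $Y_{\closure{F}}$. We have just seen that $\mathcal{J} \to \mathcal{G}_1(m)$ is bijective on cohomology.

The finite flat map $\pi \colon Y_{F_{m+1}^\sep} \to Y_{F_m^\sep}$ has a trace $\pi_*$ on $W_n\Omega^r_{\log}$, compatible with \eqref{dev} (\cite[Chapter II]{Gro85}). On function fields it is the norm of Milnor $K$-theory, so $\pi^*\pi_* = p$. For $n = 1$, it is induced by the trace of differential forms. The pair $(\pi_*, p)$ defines a map $\mathcal{G}_n(m+1) \to \mathcal{G}_n(m)$. By the projection formula, it acts on \eqref{J} through the norm $(F_{m+1}^\sep)^\times \to (F_m^\sep)^\times$, which is bijective. By \eqref{dev}, the map $\mathcal{G}_n(m+1) \to \mathcal{G}_n(m)$ is then bijective on cohomology for all $n$.

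Since $N_n(m)$ is the image of $H^{j-r}(\mathcal{G}_n(m))$ in $M_n(m)$, the map $\pi_* \colon N_n(m+1) \to N_n(m)$ is surjective. Now apply Proposition \ref{finite}.
\end{proof}

\section{Cohomology with divisible coefficients}
\label{divisible}

The twist in Proposition \ref{finite} depends on $n$. We will see that one value of $n$, independent of $m$, controls the case $n = \infty$.

Call a family of groups $T(m)$ \emph{bounded} if one power of $p$ kills them all. Call it \emph{almost divisible} if there is one $e$ such that all $p^e T(m)$ are divisible. If $T(m) \to T'(m)$ are maps with bounded kernels and cokernels, then one family is almost divisible if and only if the other is.

Choose $\Order_F$ and $t$ as in Section \ref{facts}. Then $\Order_F[t^{1/p^m}]$ is a Cohen ring of $F_m$. Let $\Order_m$ be its completed maximal unramified extension, with the operators $\varphi$, $\psi$, $\partial$ attached to the coordinate $t^{1/p^m}$. Let $D$ be an $\Order_F$-module with a connection and a horizontal Frobenius $\varphi$. Write $\nabla$ for the action of $\partial$ on $D \otimes \Order_m$, so that $\nabla\varphi = p\varphi\nabla$. Let $S_m(D)$ be the total complex, in degrees $0, 1, 2$, of
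\[
 \begin{CD}
  D \otimes \Order_m @>{\nabla}>> D \otimes \Order_m \\
  @V{\varphi - p^r}VV @VV{p\varphi - p^r}V \\
  D \otimes \Order_m @>>{\nabla}> D \otimes \Order_m.
 \end{CD}
\]

\begin{proposition} \label{htwo}
Assume that $D$ is finite free and $\varphi(D)$ spans $D[1/p]$. Then $H^2 S_m(D/p^n)$ is killed by a power of $p$ independent of $m$ and $n$.
\end{proposition}

\begin{proof}
The module $D[1/p]$ has a filtration by $\varphi$-submodules with isoclinic quotients of increasing slopes \cite[Section 14.4]{Ked10}. It is horizontal. Indeed, the connection induces a linear map from the part of slopes $\le \lambda$ to the quotient by that part. This map intertwines $\varphi$ and $p\varphi$, so it is zero.

Let $b$ be a common denominator of the slopes. The group $H^2 S_m(D/p^n)$ is a quotient of the quotient of $D \otimes \Order_m/p^n$ by the images of $\nabla$ and $p^b\varphi^b - p^{rb}$. We bound the latter group, which is right exact in $(D, \varphi^b, \nabla)$. We may pass to the graded pieces and to commensurable lattices. So assume that the linearization of $\Theta = p^{-a}\varphi^b$ is an automorphism of $D$, for some $a \ge 0$.

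Since $F_m^\sep$ is separably closed, $D \otimes \Order_m$ has a basis fixed by $\Theta$. This basis is horizontal because $\nabla\Theta = p^b\Theta\nabla$. Set $c = a + b$. It is now enough to show that, on $\Order_m/p^n$, the images of $\partial$ and $p^c\varphi^b - p^{rb}$ together contain all multiples of $p^{rb}$.

If $c > rb$, the second operator is $p^{rb}$ times an automorphism. If $c = rb$, use the surjectivity of $\varphi^b - 1$. Let $c < rb$. For any $x$, the element $x - \varphi^b\psi^b x$ lies in $\sum_{i<b} \varphi^i(\Order_m^{\psi=0})$. By \eqref{ops}, its multiple by $p^b$ lies in the image of $\partial$. Modulo that image, we therefore have
\[
 (p^c\varphi^b - p^{rb})\psi^b x \equiv p^c(1 - p^{rb-c}\psi^b)x,
\]
and $1 - p^{rb-c}\psi^b$ is bijective.
\end{proof}

\begin{proposition} \label{almost} \mbox{}
\begin{enumerate}
 \item \label{alm1} The family $N_\infty(m)$ is almost divisible.
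 \item \label{alm2} If $M_\infty(m)/M_\infty^0(m)$ is infinite, then $H^j_\cris(Y/\Order_F) \otimes \Order_m[1/p]$ has a non-zero horizontal element $x$ with $\varphi x = p^r x$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a field $L \supset F$, let $\mathcal{S}(L)$ be the mapping fiber of $\varphi - p^r$ on $\varinjlim_n R\Gamma_\cris(Y_L/(\Z/p^n))$. By (N2), the pairs $(\iota, p^r)$ and $(p^r, 1)$ give natural maps in both directions between $R\Gamma(Y_L, \Q_p/\Z_p(r))$ and $\mathcal{S}(L)$. Both composites are $p^r$. So we may work with $\mathcal{S}$.

Set $\mathcal{E}^q = \varinjlim_n H^q_\cris(Y/(\Order_F/p^n))$, and let $D^q$ be $H^q_\cris(Y/\Order_F)$ modulo torsion. Then $D^q$ satisfies the assumption of Proposition \ref{htwo}, and $D^q \otimes \Q_p/\Z_p$ is a submodule of $\mathcal{E}^q$ with quotient of finite exponent. Crystalline cohomology over a field with a $p$-basis is computed by the de Rham complex of a Cohen ring. Hence the Leray filtration and base change (\cite[Section 7]{BO78}, \cite[Section 1]{BM90}) give a spectral sequence
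\[
 E_2^{a,q} = H^a S_m(\mathcal{E}^q) \Longrightarrow H^{a+q}\mathcal{S}(F_m^\sep).
\]
It maps to the analogous spectral sequence for $\closure{F}$, in which $S_m(\mathcal{E}^q)$ is replaced by the two-term complex $\varphi - p^r$ on $\mathcal{E}^q \otimes W(\closure{F})$.

By Proposition \ref{htwo}, the groups $E_2^{2,q}$ are bounded. We also have injections
\[
 H^1 S_m(D^q \otimes \Q_p/\Z_p)/p^n \hookrightarrow H^2 S_m(D^q/p^n),
\]
so the groups $E_2^{1,q}$ are almost divisible. Let $T(m)$ be the kernel of $H^j\mathcal{S}(F_m^\sep) \to E_2^{0,j}$. The exact sequence $E_2^{2,j-2} \to T(m) \to E_2^{1,j-1} \to 0$ shows that $T(m)$ is almost divisible.

The corresponding group $\closure{T}$ for $\closure{F}$ has finite exponent, since $\varphi - p^r$ is surjective on $D^{j-1} \otimes W(\closure{F})[1/p]$ by the Dieudonn\'e--Manin classification. Moreover, $E_2^{0,j}$ injects into its analogue for $\closure{F}$. So the kernel of $H^j\mathcal{S}(F_m^\sep) \to H^j\mathcal{S}(\closure{F})$ is the kernel of $T(m) \to \closure{T}$. This proves \eqref{alm1}.

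In \eqref{alm2}, the group $M_\infty(m)/M_\infty^0(m)$ is infinite and of cofinite type, so it has infinite exponent. By the above, so does
\[
 (D^j \otimes \Order_m \otimes \Q_p/\Z_p)^{\nabla = 0,\ \varphi = p^r}.
\]
This group is contained in $(D^j \otimes W(\closure{F}) \otimes \Q_p/\Z_p)^{\varphi = p^r}$, some $p$-power multiple of which is of cofinite type. Hence it contains a copy of $\Q_p/\Z_p$. Taking Tate modules gives $x$.
\end{proof}

Now we can treat $n = \infty$:

\begin{proposition} \label{acyclic}
The module $M_\infty^0(m)$ is acyclic for all large enough $m$. If $Y$ is ordinary, then it is acyclic for all $m \ge 0$.
\end{proposition}

\begin{proof}
Choose $e$ as in Proposition \ref{geom} and such that $p^e N_\infty(m)$ is divisible for all $m$. By Propositions \ref{finite} and \ref{ordinary}, it is enough to show that $M_\infty^0(m)$ is acyclic whenever $M_{3e+1}^0(m)$ is. Drop $m$ from the notation, and let $B \subset M_\infty^0$ be the image of $M_{3e+1}^0$. It is acyclic.

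We claim that $B \supset M_\infty^0[p^{2e+1}]$. An element of the latter group lifts to some $y \in M_{2e+1}$. By Proposition \ref{geom} \eqref{geom2}, the image of $y$ in $\closure{M}_{2e+1}$ is the sum of an element of $\closure{M}_{2e+1}^0$ and an element dying in $\closure{M}_\infty$. The second summand dies in $\closure{M}_{3e+1}$ by Proposition \ref{geom} \eqref{geom1}. So $y$ maps into $M_{3e+1}^0$, as claimed.

Set $\Delta = p^{2e} M_\infty^0$. Since $p^e M_\infty^0 \subset N_\infty \subset M_\infty^0$, we have $\Delta = p^e N_\infty$, which is divisible. The acyclic submodule $B_0 = p^{2e}B$ of $\Delta$ contains $p^{2e}\Delta[p^{2e+1}] = \Delta[p]$. Set $B_a = \{x \in \Delta : p^a x \in B_0\}$. Then $B_{a+1}/B_a$ is a quotient of $B_{a+1}/\Delta[p^{a+1}] \cong B_0$. Hence $\Delta = \bigcup B_a$ is acyclic. Finally, $M_\infty^0 = \Delta + M_\infty^0[p^{2e}] = \Delta + B$.
\end{proof}

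\section{Connection to fine Selmer groups}
\label{selmer}

We return to the setting of Section \ref{intro} and apply the previous sections with $F = K_\infty$. For a separable algebraic extension $L/K_\infty$ and a $G_L$-module $T$, set
\[
 \Sha(L,T) = \Ker\Bigl(H^1(L,T) \to \prod_w H^1(L_w,T)\Bigr).
\]
The absolute Galois groups of the residue fields of $X_\infty$ have order prime to $p$. So the Leray spectral sequence for $g$ gives $\Sha(K_\infty, T) = H^1(X_\infty, g_*T)$. A class dying over some $L_w$ dies over $K^\sep$. Hence \eqref{hs} gives
\begin{equation} \label{sha}
 R^{j,r}(Y^{(p^m)}/L) = \Sha(L, M_\infty(m)).
\end{equation}
By definition, $M^{j,r}(Y^{(p^m)})^\natural = M_\infty(m)/M_\infty^0(m)$.

\begin{proposition} \label{unram}
The Galois module $M^{j,r}(Y)^\natural$ is of cofinite type and unramified outside a finite set of places.
\end{proposition}

\begin{proof}
By Proposition \ref{geom} \eqref{geom3}, it is enough to show that
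\[
 H^j(Y_{\closure{K}}, \Q_p(r)) = H^j_\cris(Y_{\closure{K}}/W(\closure{K}))[1/p]^{\varphi = p^r}
\]
is unramified over a dense open $V \subset X$. Choose $V$ over which $Y$ has a smooth projective model. The $j$-th relative cohomology of the model is an $F$-isocrystal \cite[Section 3]{Ogu84}. After shrinking $V$, it has constant Newton polygon and a slope filtration \cite[Sections 2.3 and 2.6]{Kat79}. Its graded piece of slope $r$ is a Tate twist of a unit-root $F$-isocrystal. The corresponding representation of $\pi_1(V)$ (\cite{Cre87}) is the above space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The modules $M_\infty(m)$ vanish outside a finite set of pairs $(j,r)$ that depends only on $\dim Y$. So we can choose $m_0$ such that Proposition \ref{acyclic} applies to all $(j,r)$ and all $m \ge m_0$, with $m_0 = 0$ if $Y$ is ordinary. Set $M^\natural = M^{j,r}(Y')^\natural$. Then $H^1(L, M_\infty(m)) = H^1(L, M^\natural)$ for every separable algebraic $L/K_\infty$, including the henselizations. By \eqref{sha}, we get
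\begin{equation} \label{desc}
 R^{j,r}(Y'/L) = \Sha(L, M^\natural).
\end{equation}
This gives the first statement.

Let $V \subset X_\infty$ be a dense affine open over which $M^\natural$ is unramified. Then $H^1(X_\infty, g_*M^\natural)$ is a quotient of $H^1_c(V, M^\natural)$. The module $M^\natural$ is an extension of a finite module by a divisible module with finite $p$-torsion. Compact support cohomology of $V$ with finite $p$-primary coefficients is finite: apply \cite[Chapter VI, Theorem 2.1]{Mil80} over $\closure{k}$ and take invariants. Hence $H^1_c(V, M^\natural)$ is of cofinite type.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The $m$-th power of the absolute Frobenius of $Y$ acts on $R^{j,r}(Y/K_\infty)$ by $p^{rm}$ and factors through $Y^{(p^m)}$. This gives \eqref{cor1}. The relative Frobenius identifies the rational crystalline cohomology of $Y^{(p^m)}$ with that of $Y$, compatibly with $\varphi$ and the connection. So the assumption of \eqref{cor2} holds for $Y^{(p^m)}$. Now use Proposition \ref{almost} \eqref{alm2} and Theorem \ref{main}.
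\end{proof}

\section{A counterexample and a remark}
\label{example}

Let $k = \F_{p^2}$, $K = k(t)$, $E$, $A$ and $Y = A \times_K E_K$ be as in Theorem \ref{counter}. For an abelian variety $A'$ over $K$ and a field $L \supset K$, set
\[
 M_{A'}(L) = \varinjlim_n \Hom_L(A'[p^n], E[p^n]).
\]
The transition maps are induced by $p \colon A'[p^{n+1}] \to A'[p^n]$ and $E[p^n] \subset E[p^{n+1}]$.

The Galois module $M_A(K^\sep)$ is a direct summand of $H^2(Y_{K^\sep}, \mu_{p^\infty})$, by the K\"unneth formula of \cite[Section 1]{Sko24}. In our case this can be seen as follows. The flat direct images of $\mu_{p^n}$ under $Y \to A$ in degrees $0, 1, 2$ are $\mu_{p^n}$, $E[p^n]$ and $\Z/p^n$. So the summand of classes vanishing on $A \times 0$ and $0 \times E$ is the group of $E[p^n]$-torsors on $A$ trivial at the origin. This group is $\Hom(A[p^n], E[p^n])$.

Set $\wp(x) = x^{p^2} - x$ and $\Psi(x,y) = \wp(x) + t^p\wp(y)$. Let $U$ be the kernel of the surjection $\Psi \colon (K^\sep)^2 \to K^\sep$.

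\begin{proposition} \label{reduce}
There is a $\Lambda$-linear isomorphism
\[
 \Sha(K_\infty, M_A(K^\sep)) \cong \Sha(K_\infty, U).
\]
\end{proposition}

\begin{proof}
We first compute over $\closure{K}$ with covariant Dieudonn\'e modules, normalized so that $x \in \End(\alpha_p) = \closure{K}$ acts by multiplication by $x$. The module $\D$ of $E[p^\infty]$ has a basis $u, v$ defined over $W(k)$ with
\[
 \mathsf{F}u = \mathsf{V}u = v, \qquad \mathsf{F}v = \mathsf{V}v = pu.
\]
The subgroup $\alpha_p \subset E$ corresponds to the line spanned by $p^{-1}v$ in $\D[1/p]/\D$.

An element of $M_E(\closure{K})$ is a map of Dieudonn\'e modules $\D \to \D[1/p]/\D$. It is given by the image $au + bv$ of $u$, subject to
\[
 \sigma^2(a) \equiv a \bmod W(\closure{K}), \qquad \sigma^2(b) \equiv b \bmod p^{-1}W(\closure{K}).
\]
The maps with $a, b \in W(k)[1/p]$ form a divisible subgroup $\Delta$, and they are defined over $k$. Every element of $M_E(\closure{K})$ is the sum of an element of $\Delta$ and a map
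\[
 h_x \colon u \mapsto [x]p^{-1}v, \quad v \mapsto 0 \qquad (x \in \closure{K}).
\]
The map $h_x$ is a composite $E[p] \twoheadrightarrow \alpha_p \xrightarrow{x} \alpha_p \hookrightarrow E[p]$ whose outer maps are defined over $k$. Hence
\[
 M_E(K^\sep) = \Delta + \{h_x : x \in K^\sep\}.
\]

The module of $A$ is $\D^2 + W(\closure{K})z$, where $z = p^{-1}(v_1 + [t]v_2)$. We have $\mathsf{F}z = u_1 + [t^p]u_2$ and $\mathsf{V}z = u_1 + [t^{1/p}]u_2$. An extension of $(h_x, h_y)$ to this module sends $z$ to an element $p^{-1}([c]u + [c']v)$. The conditions on this element are
\[
 c^p = x + t^p y, \qquad c^{1/p} = x + t^{1/p}y.
\]
So an extension exists over $\closure{K}$ if and only if $\Psi(x,y) = 0$.

The cokernel of $E^2[p^n] \to A[p^n]$ is $\alpha_p$. Hence the scheme of extensions of a given homomorphism, if non-empty, is a torsor under $\underline{\Hom}(\alpha_p, E[p^n]) = \underline{\End}(\alpha_p) = \mathbb{G}_a$. It therefore has a point over the field of definition of the homomorphism. Also, the cokernel of $M_A(K^\sep) \to M_E(K^\sep)^2$ is killed by $p$, so the image contains the divisible group $\Delta^2$. We obtain an exact sequence of $G_K$-modules
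\[
 0 \to K^\sep \to M_A(K^\sep) \to \Delta^2 + U \to 0.
\]
The quotient $\Delta' = (\Delta^2 + U)/U$ has trivial action, and its elements lift to invariant elements of $\Delta^2 + U$. For any separable algebraic $L/K$, we thus have an exact sequence
\[
 0 \to H^1(L, U) \to H^1(L, M_A(K^\sep)) \to \Hom(G_L, \Delta').
\]
Since $\Sha(K_\infty, \Delta') = H^1(\mathbb{P}^1_{k_\infty}, \Delta') = 0$, the proposition follows.
\end{proof}

We have $H^1(L,U) = L/\Psi(L \times L)$, so the remaining computation is explicit:

\begin{proposition} \label{compute}
The natural map $\bigoplus_{i=1}^{p-1} k_\infty t^i \to H^1(K_\infty, U)$ is an isomorphism onto $\Sha(K_\infty, U)$.
\end{proposition}

\begin{proof}
Since $\Gal(\closure{k}/k_\infty)$ has order prime to $p$, we may replace $k_\infty$ by $\closure{k}$. The map $\wp$ is surjective on each henselian local ring $\Order_w$. A polynomial of degree $< p$ lies in $\Order_w$ at the finite places and in $t^p\Order_w$ at infinity. So its class is locally trivial.

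Conversely, let $h \in \closure{k}(t)$ have locally trivial class. At each finite pole $w$ of $h$, write $h = \Psi(x_w, y_w)$. Choose $x, y \in \closure{k}(t)$ with the same polar parts as $x_w, y_w$ and with no other finite poles. Subtracting $\Psi(x,y)$, we may assume that $h$ is a polynomial. Now write $h = \Psi(x_\infty, y_\infty)$ at infinity, and subtract $\Psi$ of the polynomial parts of $x_\infty$ and $y_\infty$. What remains is a polynomial of degree $< p$. Constants have trivial class. This proves surjectivity.

For injectivity, suppose that $\Psi(x,y)$ is a polynomial of degree $< p$, with $x, y \in \closure{k}(t)$. For $a \in \closure{k}$, we have
\[
 \Psi(x,y) = (x + a^{1/p}y)^{p^2} + (t-a)^p y^{p^2} - x - t^p y.
\]
Suppose that the larger of the pole orders of $x$ and $y$ at $a$ is $b \ge 1$. The valuations of the first two terms differ modulo $p^2$. So their sum has a pole of order at least $p^2b - p > b$, which the other terms cannot cancel. Hence $x$ and $y$ are polynomials. The degrees of $\wp(x)$ and $t^p\wp(y)$, when these are non-zero, also differ modulo $p^2$. Therefore $\wp(y) = 0$ and $\wp(x)$ is constant, so $\Psi(x,y)$ is constant.
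\end{proof}

By the normal basis theorem, $k_\infty^\vee \cong (\Lambda/p\Lambda)^2$. Theorem \ref{counter} now follows from \eqref{sha} and Propositions \ref{reduce} and \ref{compute}.

\begin{remark}
The effect of the Frobenius twist is visible in this example. Replacing $Y$ by $Y^{(p)}$ replaces $t$ by $t^p$. In the coordinates $x' = x + ty$ and $y$, the map $\Psi$ becomes
\[
 \wp(x) + t^{p^2}\wp(y) = \wp(x') + (t - t^{p^2})y.
\]
So $U$ becomes isomorphic to $K^\sep$, and the summand found above disappears.
\end{remark}

\section{\texorpdfstring{Ramified $p$-adic Lie extensions}{Ramified p-adic Lie extensions}}

The description \eqref{desc} holds over all separable algebraic extensions of $K_\infty$ with the same $m$. So the compact support argument of \cite[Theorem 7.1]{GRS24} applies to it. No pro-$p$ assumption is needed. We call a finitely generated module $T$ over an Iwasawa algebra $\Z_p[[G]]$ \emph{pseudo-null} if $\Ext^i_{\Z_p[[G]]}(T, \Z_p[[G]]) = 0$ for $i = 0, 1$.

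\begin{theorem} \label{lie}
Let $Y' = Y^{(p^m)}$ with $m \ge m_0$ as in Theorem \ref{main}. Let $L/K$ be a Galois extension such that
\begin{itemize}
 \item $L$ contains $K_\infty$,
 \item $G = \Gal(L/K)$ is a $p$-adic Lie group, and
 \item only finitely many places of $K$ ramify in $L$.
\end{itemize}
Set $H = \Gal(L/K_\infty)$. Then $R^{j,r}(Y'/L)^\vee$ is finitely generated over $\Z_p[[H]]$. Under the assumption of Corollary \ref{cor} \eqref{cor2}, it is pseudo-null over $\Z_p[[G]]$.
\end{theorem}

\begin{proof}
Set $M^\natural = M^{j,r}(Y')^\natural$. By Proposition \ref{unram}, there is a dense affine open $V \subset X_\infty$ over which $L$ and $M^\natural$ are unramified. For a finite subextension $L'$ of $L/K_\infty$, let $V_{L'}$ be the corresponding \'etale covering of $V$. Set $T = \varinjlim_{L'} H^1_c(V_{L'}, M^\natural)$. By \eqref{desc}, the group $R^{j,r}(Y'/L)$ is a quotient of $T$.

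Let $H' = \Gal(L/L')$ be an open pro-$p$ subgroup of $H$. Since $H^0_c$ vanishes on affine curves, the Hochschild--Serre spectral sequence gives $T^{H'} = H^1_c(V_{L'}, M^\natural)$. This group is of cofinite type, as in the proof of Theorem \ref{main}. By Nakayama's lemma, $T^\vee$ is finitely generated over $\Z_p[[H']]$. This ring is noetherian \cite{Laz65}, so the submodule $R^{j,r}(Y'/L)^\vee$ is finitely generated too.

Under the assumption of Corollary \ref{cor} \eqref{cor2}, the module $M^\natural$ is finite. So $R^{j,r}(Y'/L)^\vee$ is killed by a power of $p$. Pseudo-nullity can be checked over an open uniform subgroup $G_0 \subset G$. The graded pieces of the $p$-adic filtration are finitely generated over $\F_p[[H \cap G_0]]$, hence torsion over the domain $\F_p[[G_0]]$. They are therefore pseudo-null over $\Z_p[[G_0]]$.
\end{proof}

\end{document}
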